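\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\vf}{{\varphi}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\om}{{\omega}}

\begin{document}
\title[Nonconventional large deviations]{Nonconventional large deviations
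for ergodic Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F10 Secondary: 60J05, 60J25}
\keywords{large deviations, Markov processes, nonconventional averages,
occupational measures.}

\begin{abstract}\noindent
We prove large deviations theorems for sums
$\sum_{n=1}^NF(X(q_1(n)),\dots,X(q_\ell(n)))$, and for the corresponding
integrals in continuous time, when $X$ is an arbitrary ergodic Markov process
with transition densities. No Doeblin condition and no rate of mixing is
assumed. The $q_j$ may be any real polynomials, or any number of linear
functions followed by faster growing ones as in the work of Kifer and Varadhan.
The occupational measures always satisfy the weak large deviations principle
with a convex rate function. They satisfy the full principle with a good rate
function for all such $q_j$ if and only if the conventional occupational
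measures do. On the other hand, there is a Doeblin chain for which all bounded
conventional sums obey the large deviations principle while
$\sum_{n=1}^N f(X(n))f(X(2n))$ does not.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Averages which involve one trajectory at several times
$q_1(n),\dots,q_\ell(n)$ came from the study of multiple recurrence and are
called nonconventional (see \cite{Fu}). Kifer and Varadhan \cite{KV} studied
large deviations of
\begin{equation}\label{1.1}
\frac1N\sum_{n=1}^NF\big(X(q_1(n)),\dots,X(q_\ell(n))\big)\quad\mbox{and}\quad
\frac1T\int_0^TF\big(X(q_1(t)),\dots,X(q_\ell(t))\big)dt
\end{equation}
when $q_1,\dots,q_k$ are linear and each further $q_j$ grows much faster than
the preceding one. Their process $X$ is Markov and satisfies the strong Doeblin
condition
\begin{equation}\label{1.2}
C^{-1}\varrho\le P(t_0,x,\cdot)\le C\varrho\quad\mbox{for all }x
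\end{equation}
with some probability measure $\varrho$. They obtained large deviations of the
first and the second level for $k=1$. For $k>1$ they treated independent
identically distributed (i.i.d.) sequences, and left Markov chains to a later
paper which, as far as we know, has not appeared.

The i.i.d. case rests on the fact that the sum splits into independent parts
indexed by multiplicative orbits. The same structure is used by Carinci,
Chazottes, Giardin\`a and Redig \cite{CCGR} and by Ban, Hu and Lai \cite{BHL}
for spin systems, and by Chazottes and Redig \cite{CR} for multiplication
invariant Gibbs measures. For weakly dependent sequences Hafouta \cite{Ha}
proved moderate deviations and concentration inequalities.

In the conventional case $\ell=1$, $q_1(t)=t$, it is known since Donsker and
Varadhan \cite{DV} that nothing like (\ref{1.2}) is needed. The lower bound and
the upper bound for compact sets hold very generally, and the upper bound for
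closed sets is a question of exponential tightness (see also \cite{dA},
\cite{Wu} and \cite{Da}). Our aim is to bring the nonconventional theory to the
same form. We allow any $k$ and any polynomials $q_j$, in discrete and in
continuous time, and we assume only that $X$ is ergodic and has transition
densities. We show that the weak principle always holds, and that the full
principle with a good rate function holds under exactly the condition which is
necessary and sufficient in the conventional case. This covers (\ref{1.2}) with
$k>1$, as well as processes which are not even $\phi$-mixing, such as the
Ornstein--Uhlenbeck process observed at the times $t,\sqrt2t,t^2,t^2+t$.

One could hope for more, namely, that large deviations for all bounded
conventional sums imply large deviations for nonconventional ones. We show that
this is false, even for a countable chain satisfying the left inequality in
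(\ref{1.2}). The existence of densities cannot be dropped from our criterion
either.

The proof has two separate parts. In Section \ref{sec3} we compare $X$ with a
process which is restarted from equilibrium at a sparse set of moments. The
error is controlled by the time spent outside of certain large sets, and this
takes the place of uniform mixing. In Section \ref{sec4} we choose these
moments so that (\ref{1.1}) becomes, up to a small error, a sum of bounded
independent terms. The two parts are combined in Section \ref{sec5}, and
Section \ref{sec6} contains the counterexamples.

\section{Preliminaries and main results}\label{sec2}

Let $X(t)$ be a time homogeneous Markov process on a Polish space $M$ with
transition probabilities $P(t,x,\cdot)$, transition operators $P^t$ and natural
filtration $\cF_t$. The time runs over $\bbZ_+$ or over $\bbR_+$. In the second
case the paths are assumed to be right continuous. In the first case $T$ is an
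integer and $dt$ is the counting measure, so that $\int_0^T$ means
$\sum_{t=1}^T$. We write $P_\nu$ and $E_\nu$ when $X(0)$ has the distribution
$\nu$, and $\eta(f)$ for $\int fd\eta$. All functions are Borel.

We assume that there are an invariant probability measure $\mu$ and $t_0>0$
such that for every $x\in M$,
\begin{equation}\label{2.1}
P(t_0,x,\cdot)\ll\mu\quad\mbox{and}\quad
\lim_{t\to\infty}\|P(t,x,\cdot)-\mu\|=0,
\end{equation}
where $\|\cdot\|$ is the supremum of the absolute value over Borel sets. No
uniformity in $x$ is required. This holds under (\ref{1.2}), and also for every
irreducible aperiodic positive recurrent chain on a countable set.

Let $q_1,\dots,q_\ell:\bbR_+\to\bbR_+$ be nondecreasing for large $t$. We call
$q$ \emph{fast} if $q(t+\gam)-q(t)\to\infty$ as $t\to\infty$ for each $\gam>0$.
We write $q\prec q'$ if for each $\gam>0$ we have $q(t)<q'(\gam t)$ for all
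large $t$. The family $q_1,\dots,q_\ell$ is \emph{admissible} if
\begin{itemize}
\item each $q_j$ is fast or coincides for large $t$ with a nonconstant real
polynomial;
\item for $i\ne j$ either $q_i$ and $q_j$ are polynomials of the same degree,
or $q_i\prec q_j$, or $q_j\prec q_i$.
\end{itemize}
Thus any family of polynomials tending to $+\infty$ is admissible. So are the
families of \cite[(2.3)--(2.4) and (2.17)--(2.18)]{KV} with any $k$, where
sequences are extended to $\bbR_+$ by linear interpolation.

Put $s_j(t)=q_j(t)$ in continuous time and $s_j(t)=[q_j(t)]$ (the integral
part) in discrete time. Define
\[
\zeta_T=\frac1T\int_0^T\del_{(X(s_1(t)),\dots,X(s_\ell(t)))}dt
\quad\mbox{and}\quad S_T(F)=T\zeta_T(F).
\]
The space $\cP(M^\ell)$ of probability measures is taken with the
$\tau$-topology, generated by the maps $\eta\mapsto\eta(W)$ with bounded
$W:M^\ell\to\bbR$. For such $W$ set
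\begin{equation}\label{2.2}
Q_\nu(W)=\limsup_{T\to\infty}\frac1T\ln E_\nu e^{S_T(W)},\qquad
I_\nu(\eta)=\sup_W\big(\eta(W)-Q_\nu(W)\big).
\end{equation}
Clearly, $I_\nu$ is nonnegative, convex and lower semicontinuous. For
nonmeasurable events we use the inner probability in lower bounds and the outer
one in upper bounds.

\begin{theorem}\label{thm2.1}
Assume (\ref{2.1}) and let $q_1,\dots,q_\ell$ be admissible. Then $I=I_\nu$
does not depend on $\nu$. For any $\nu$ and any open $U\subset\cP(M^\ell)$,
\begin{equation}\label{2.3}
\liminf_{T\to\infty}\frac1T\ln P_\nu\{\zeta_T\in U\}\ge-\inf_{\eta\in U}I(\eta),
\end{equation}
and for any compact $K\subset\cP(M^\ell)$,
\begin{equation}\label{2.4}
\limsup_{T\to\infty}\frac1T\ln P_\nu\{\zeta_T\in K\}\le-\inf_{\eta\in K}I(\eta).
\end{equation}
\end{theorem}

As usual, the large deviations principle (LDP) means the lower bound for all
open sets together with the upper bound for all closed sets. We call it
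\emph{good} if the rate function has compact level sets. A good LDP in the
$\tau$-topology implies one in the topology of weak convergence.

\begin{theorem}\label{thm2.2}
Assume (\ref{2.1}) and fix $\nu$. The following are equivalent.
\begin{itemize}
\item[(a)] The measures $\frac1T\int_0^T\del_{X(t)}dt$ satisfy a good LDP under
$P_\nu$.
\item[(b)] For any bounded functions $f_n$ on $M$ which decrease to $0$
pointwise,
\begin{equation}\label{2.5}
\lim_{n\to\infty}\limsup_{T\to\infty}\frac1T\ln E_\nu\exp\int_0^Tf_n(X(t))dt=0.
\end{equation}
\item[(c)] For every $\ell$ and every admissible family the measures $\zeta_T$
satisfy a good LDP under $P_\nu$ with the rate function $I$.
\end{itemize}
If these conditions hold then for every bounded $W$ the limit
\begin{equation}\label{2.6}
Q(W)=\lim_{T\to\infty}\frac1T\ln E_\nu e^{S_T(W)}
=\sup_{\eta\in\cP(M^\ell)}\big(\eta(W)-I(\eta)\big)
\end{equation}
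exists, and for every bounded $F:M^\ell\to\bbR^d$ the averages $\frac1TS_T(F)$
satisfy the LDP with the rate function
$J(u)=\sup_{\theta\in\bbR^d}(\theta\cdot u-Q(\theta\cdot F))$.
\end{theorem}

By projection to the first coordinate, (a) is already necessary for a good LDP
for any single family with $q_1(t)=t$. Condition (b) is the form of exponential
tightness familiar from the conventional theory (cf. \cite{dA}, \cite{Wu}). It
follows from (\ref{1.2}), and for strong Feller processes it follows from a
Lyapunov condition of the Donsker--Varadhan type (see Remark \ref{rem5.2}).

An expression for $Q$ through finitely many independent stationary copies of
$X$ is given by (\ref{4.4}) and (\ref{5.6}) below. We do not claim that $Q$ is
differentiable, and our lower bound does not rely on this. For $k=1$ the
formulas of \cite{KV} remain true without (\ref{1.2}).

\begin{theorem}\label{thm2.3}
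Assume (\ref{2.1}) and (\ref{2.5}), and let the admissible family satisfy
$q_1(t)=t$ and $q_1\prec q_2\prec\dots\prec q_\ell$. Then
\[
Q(W)=\lim_{T\to\infty}\frac1T\ln E_\nu\exp\int_0^TW^\flat(X(t))dt,
\]
where $W^\flat(x)=\ln\int e^{W(x,\cdot)}d\mu^{\ell-1}$ in discrete time and
$W^\flat(x)=\int W(x,\cdot)d\mu^{\ell-1}$ in continuous time.
\end{theorem}

It is known that the conventional LDP may fail for Doeblin chains (see
\cite{BJV} and \cite{BD}). In the next result the failure is a purely
nonconventional effect.

\begin{theorem}\label{thm2.4}
There are a Markov chain on a countable set $M$, with an invariant probability
measure $\mu$ of full support and with $P(1,x,\cdot)\ge\frac1{100}\mu$ for all
$x$, and a function $f:M\to\{-1,1\}$ such that under $P_\mu$,
\begin{itemize}
\item[(i)] the averages $\frac1N\sum_{n=1}^NF(X(n),\dots,X(n+p-1))$ satisfy the
LDP for all $p,d\ge1$ and all bounded $F:M^p\to\bbR^d$;
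\item[(ii)] the averages $\frac1N\sum_{n=1}^Nf(X(n))f(X(2n))$ do not satisfy
the LDP with any rate function.
\end{itemize}
\end{theorem}

\section{Reduction to independent blocks}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} we assume (\ref{2.1}) and fix an admissible
family.

\subsection{Auxiliary estimates}

\begin{lemma}\label{lem3.1}
There are $c\in(0,1]$, Borel sets $K_r\uparrow M$ and numbers $g_r$,
$r=1,2,\dots$, such that
\begin{equation}\label{3.1}
P(t,x,\cdot)\ge c\,\mu(\cdot\cap K_r)\quad\mbox{for all }x\in K_r,\ t\ge g_r.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{2.1}), $\mu$ is a maximal irreducibility measure of the chain
$X(nt_0)$. By the theorem on the existence of small sets
\cite[Theorem 5.2.2]{MT} there are a set $A$ with $\mu(A)>0$, numbers $t_1,b>0$
and a probability measure $\varrho$ such that $P(t_1,x,\cdot)\ge b\varrho$ for
$x\in A$. The sets $A_r=\{x:\|P(rt_0,x,\cdot)-\mu\|\le\mu(A)/2\}$ increase to
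$M$. The densities $d(\varrho P^{nt_0})/d\mu$, $n\ge1$, tend to $1$ in
$L^1(\mu)$. Let $B_n$ be the set where the $n$-th density is at least $1/2$.
Then $B_0=M\setminus\bigcup_{n\ge1}B_n$ is $\mu$-null. If $x\in A_r$,
$1\le n\le r$ and $t\ge g_r=2rt_0+t_1$ then
\[
P(t,x,\cdot)\ge P(t-t_1-nt_0,x,A)\,b\,\varrho P^{nt_0}
\ge\tfrac14b\mu(A)\,\mu(\cdot\cap B_n).
\]
Hence we can take $K_r=A_r\cap(B_0\cup\dots\cup B_r)$ and $c=b\mu(A)/4$.
\end{proof}

Let $p(x,y)$ be a jointly measurable density of $P(t_0,x,\cdot)$ with respect
to $\mu$. Set $u_r(x)=P(t_0,x,\{y:p(x,y)>r\})$ and
\[
U_r(x_1,\dots,x_\ell)=\sum_ju_r(x_j),\qquad
V_r(x_1,\dots,x_\ell)=\sum_j1_{M\setminus K_r}(x_j).
\]
These functions are bounded by $\ell$ and decrease to $0$ as $r\to\infty$.

We need three elementary facts. First, let $\cG_i$ be a filtration and let
$\xi_i\in[0,a]$ be $\cG_i$-measurable. Since
$E(e^{\xi_i}|\cG_{i-1})\le1+e^aE(\xi_i|\cG_{i-1})$, we have
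\begin{equation}\label{3.2}
E\exp\sum_{i\le N}\big(\xi_i-e^aE(\xi_i|\cG_{i-1})\big)\le1.
\end{equation}
By Jensen's inequality a bound of the form $Ee^Z\le1$ is preserved when $Z$ is
averaged over a parameter.

Secondly, an exponential random variable $\om$ with the rate $\la$ has a
decreasing density. So for any set $B\subset\bbR_+$ of Lebesgue measure $|B|$,
\begin{equation}\label{3.3}
\bbP\{\om\notin B\}\ge e^{-\la|B|}.
\end{equation}

Thirdly, consider the measure $m_T(B)=\sum_j\int_0^T1_B(s_j(t))dt$ of total
mass $\ell T$. There is an integer $h$ such that $s_j(t+h)\ge s_j(t)+1$ for all
$j$ and all large $t$. Hence $m_T(B)\le D_0(|B|+1)$ for all intervals $B$, with
$D_0$ independent of $T$. Let $\sig$ be the quantile function of $m_T$, i.e. a
nondecreasing map of $(0,\ell T)$ to the time set which carries the Lebesgue
measure to $m_T$. Then, with $H(g)=D_0(g+1)$,
\begin{equation}\label{3.4}
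\sig(v+H(g))\ge\sig(v)+g\quad\mbox{and}\quad
\int_0^{\ell T}f(X(\sig(v)))dv=\sum_j\int_0^Tf(X(s_j(t)))dt.
\end{equation}

\subsection{Cutting and gluing}

Divide $\bbR_+$ into $n$ intervals, closed on the left and open on the right,
which we call \emph{blocks}. Let $\tilde X$ be the process which coincides on
different blocks with independent stationary copies of $X$, and let
$\tilde S_T$ be defined as $S_T$ with $\tilde X$ in place of $X$. The constants
in the next result do not depend on $T$ or on the blocks. It is essential that
the coefficients of $U_r$ and $V_r$ do not depend on $r$.

\begin{proposition}\label{prop3.2}
(i) For any $R,\ve>0$ there is $\la=\la(R,\ve)>0$ with the following property.
For each $r$ there is $C$ such that for all $\nu$ and all $W$ with $|W|\le R$,
\begin{equation}\label{3.5}
E_\nu e^{S_T(W-\la U_r)}\le e^{\ve T}C^nEe^{\tilde S_T(W)}.
\end{equation}

(ii) For any $R>0$ and $r$ there is $C$ such that if $\nu(K_r)\ge1/2$, if
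$F:M^\ell\to\bbR^d$ satisfies $|F|\le1$, and if $\vf:\bbR^d\to\bbR$ has the
Lipschitz constant $R$, then
\begin{equation}\label{3.6}
E\exp\big(\vf(\tilde S_T(F))-8R\tilde S_T(V_r)\big)\le C^nE_\nu e^{\vf(S_T(F))}.
\end{equation}
\end{proposition}

\begin{proof}
Up to endpoints, the preimages of the blocks under $\sig$ divide $(0,\ell T)$
into at most $n$ intervals $(a_i,b_i)$. Let $\om_i,\om_i'$ be auxiliary
independent exponential random variables with the rate $4R$, and let
$\bbP,\bbE$ refer to them only. Note that $\bbE e^{2R\om_i}=2$. In both parts
we keep in each block a time segment depending on these variables. We denote by
$S'$ and $\tilde S'$ the parts of the integrals $S_T$ and $\tilde S_T$ coming
from those $t$ for which all $s_j(t)$ lie in kept segments. The measure of the
other $t$ does not exceed the $m_T$-mass outside of the kept segments.

(i) Let $H=H(t_0)$. Call $v\in(0,\ell T)$ \emph{bad} if
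$p\big(X(\sig(v)),X(\sig(v)+t_0)\big)>r$, and let $B$ be the Lebesgue measure
of the set of bad $v$. Call $i$ \emph{active} if $a_i+\om_i+H<b_i$. For each
active $i$ keep the segment from $\sig(a_i+\om_i+H)$ to the end of the block,
and keep nothing from the other blocks. The discarded $m_T$-mass is at most
$\Delta=\sum_i(\om_i+H)$. Let $A_\om$ be the event that $a_i+\om_i$ is not bad
for any active $i$. By (\ref{3.3}), $\bbE1_{A_\om}\ge e^{-4RB}$ for every path.

Fix the $\om_i$, take an active $i$ and put $w=\sig(a_i+\om_i)$. Given $\cF_w$,
the distribution of $X(w+t_0)$ on the event that $a_i+\om_i$ is not bad is at
most $r\mu$. By (\ref{3.4}) the $i$-th kept segment starts no earlier than
$w+t_0$. So on this event the conditional distribution of the path on that
segment is at most $r$ times the stationary one. The earlier segments and the
earlier conditions in $A_\om$ are $\cF_w$-measurable. Going from the last
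active index to the first one we obtain
$E_\nu(e^{S'(W)}1_{A_\om})\le r^nEe^{\tilde S'(W)}$, and hence
\[
E_\nu\big(e^{S_T(W)}1_{A_\om}\big)\le r^ne^{2R\Delta}Ee^{\tilde S_T(W)}.
\]
Applying $\bbE$ gives
\begin{equation}\label{3.7}
E_\nu e^{S_T(W)-4RB}\le(2re^{2RH})^nEe^{\tilde S_T(W)}.
\end{equation}

It remains to replace $B$ by $S_T(U_r)$. Let $a=8R^2/\ve$ and
$\la=4Re^{aH}$. For $v\in(0,H)$ the moments $\sig(v+iH)$ are at least $t_0$
apart. So (\ref{3.2}) applies to $\xi_i=aH1_{\{v+iH\text{ is bad}\}}$ and
$\cG_{i-1}=\cF_{\sig(v+iH)}$, where
$E_\nu(\xi_i|\cG_{i-1})=aHu_r(X(\sig(v+iH)))$. Averaging the exponent over $v$
yields
\[
E_\nu\exp\big(aB-ae^{aH}S_T(U_r)\big)\le1.
\]
Thus the event $\{4RB>\la S_T(U_r)+\ve T\}$ has probability at most
$e^{-2RT}$. Its contribution to the left side of (\ref{3.5}) is at most
$e^{-RT}\le Ee^{\tilde S_T(W)}$. On its complement we use (\ref{3.7}), and
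(\ref{3.5}) follows with $C=4re^{2RH}$.

(ii) Now let $H=H(g_r)$. If $a_i+H+\om_i<b_i-\om_i'$ we keep the segment
$[\sig(a_i+H+\om_i),\sig(b_i-\om_i')]$, and otherwise we keep nothing from the
block. The discarded mass is at most $\Delta=\sum_i(\om_i+\om_i'+H)$. Let
$A_\om$ be the event that $\tilde X$ belongs to $K_r$ at both ends of every
kept segment. By (\ref{3.3}), used twice for each $i$, and by (\ref{3.4}),
$\bbE1_{A_\om}\ge\exp(-8R\tilde S_T(V_r))$.

Each kept segment starts at least $g_r$ after the time $0$ and at least $g_r$
after the end of the previous one. Apply (\ref{3.1}) across each of these gaps,
starting from the event $\{X(0)\in K_r\}$. We see that the joint distribution
of the kept segments of $X$ is at least $\frac12c^n$ times that of the kept
segments of $\tilde X$ restricted to $A_\om$. Hence
$E(e^{\vf(\tilde S'(F))}1_{A_\om})\le2c^{-n}E_\nu e^{\vf(S'(F))}$, and so
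\[
E\big(e^{\vf(\tilde S_T(F))}1_{A_\om}\big)\le
2c^{-n}e^{2R\Delta}E_\nu e^{\vf(S_T(F))}.
\]
Applying $\bbE$ gives (\ref{3.6}) with $C=8e^{2RH}/c$.
\end{proof}

\section{Independent blocks: any admissible family}\label{sec4}

The next result replaces the decomposition into multiplicative orbits used for
i.i.d. sequences in \cite{KV}. The underlying idea, that of tiling the orbits
of an amenable group by almost invariant finite sets, is classical (see
\cite{OW}). We realize it by choosing the smallest of random labels, a device
known from \cite{Br}.

\begin{proposition}\label{prop4.1}
For each $\del\in(0,1)$ and all large $T$ there are a division of $\bbR_+$ into
at most $\del T$ blocks and a set $\Theta\subset(0,T]$ of measure at least
$(1-\del)T$ with the following properties. Put
\[
\hat S_T(G)=\int_\Theta G\big(\tilde X(s_1(t)),\dots,\tilde X(s_\ell(t))\big)dt.
\]
\begin{itemize}
\item[(i)] The limit
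$\La_\del(W)=\lim_{T\to\infty}\frac1T\ln Ee^{\hat S_T(W)}$ exists for every
bounded $W$.
\item[(ii)] For every bounded $G:M^\ell\to\bbR^d$ the function
$\theta\mapsto\La_\del(\theta\cdot G)$ is differentiable on $\bbR^d$.
\item[(iii)] If $A_n\downarrow\emptyset$ in $M^\ell$ and $R>0$ then
$\La_\del(R1_{A_n})\to0$.
\end{itemize}
\end{proposition}

\subsection{Construction of the blocks}

Put $i$ and $j$ in one \emph{class} if $i=j$ or if $q_i,q_j$ are polynomials of
the same degree. If $j$ is alone in its class, set $\chi_j=q_j$ and $\al_j=1$.
Otherwise write $q_j(t)=(\al_jt)^d+O(t^{d-1})$ with $\al_j>0$ and set
$\chi_j(t)=t^d$. Then $\chi_j$ depends only on the class of $j$, and there is
$D$ such that for all $j$ and all large $t$,
\begin{equation}\label{4.1}
\chi_j(\al_jt-D)\le q_j(t)-1<q_j(t)<\chi_j(\al_jt+D).
\end{equation}
If $i$ and $j$ lie in different classes then $q_i\prec q_j$ or $q_j\prec q_i$.
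So by (\ref{4.1}), for each $\ka\in(0,1)$ and all large $T$,
\begin{equation}\label{4.2}
[\chi_i(\ka T),\chi_i(T/\ka)]\cap[\chi_j(\ka T),\chi_j(T/\ka)]=\emptyset.
\end{equation}

Let $\ve=\del/(2\ell+2)$. The multiplicative group generated by
$\al_1,\dots,\al_\ell$ is free abelian of finite rank. A large box $\Phi$ in it
satisfies $|\Phi\triangle\al_j\Phi|\le\ve|\Phi|$ for all $j$. Choose $\rho>1$
such that for any two elements $\gam<\gam'$ of $\Phi\cup\bigcup_j\al_j\Phi$ we
have $\gam'/\gam>\rho$. Give the intervals $[\rho^i,\rho^{i+1})$, $i\in\bbZ$,
independent labels uniformly distributed on $[0,1]$. For $x>0$ let $z(x)$ be
the point of $x\Phi$ whose interval has the smallest label. We have
$z(\al_jx)=z(x)$ unless the smallest label on $x(\Phi\cup\al_j\Phi)$ is
attained on $x(\Phi\triangle\al_j\Phi)$, which has probability at most $\ve$.
By Fubini's theorem we can fix distinct labels so that the set
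\[
\Gamma=\{x\in[\ve,1]:\ z(\al_jx)=z(x)\mbox{ for all }j\}
\]
has Lebesgue measure at least $1-(\ell+1)\ve=1-\del/2$.

Each $x\in\Gamma$ can be written uniquely as $x=\gam y$ with $y>0$ and
\[
\gam\in\Psi(y)=\{\gam\in\Phi^{-1}:\ \gam y\in\Gamma,\ z(\gam y)=y\}.
\]
The function $z(x)/x$ is piecewise constant with finitely many jumps on compact
subsets of $(0,\infty)$. So the same is true of $\Psi(y)$, which is empty
outside of such a compact set. Hence there are finitely many disjoint open
intervals $Y_i$, on which $\Psi(y)$ equals a nonempty set $\Psi_i$, such that
the intervals $\gam Y_i$, $\gam\in\Psi_i$, are disjoint, lie in $\Gamma$ and
cover it up to finitely many points. Moreover,
\begin{equation}\label{4.3}
z(\al_j\gam y)=y\quad\mbox{for all }j,\ y\in Y_i,\ \gam\in\Psi_i.
\end{equation}

Let $D'=D/\min\{\al_j\gam:\,j\le\ell,\ \gam\in\Phi^{-1}\}$ and let $L>2D'$ be a
large integer. For each integer $a$ with $[aL,(a+1)L)\subset TY_i$ for some $i$
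define the \emph{tile}
\[
\Theta_a=\bigcup_{\gam\in\Psi_i}\Theta_{a,\gam},\qquad
\Theta_{a,\gam}=\big[\gam(aL+D'),\ \gam((a+1)L-D')\big),
\]
and the intervals
\[
B(a,j,\gam)=\big[\chi_j(\al_j\gam aL),\ \chi_j(\al_j\gam(a+1)L)\big),
\qquad j\le\ell,\ \gam\in\Psi_i.
\]
Let $T$ be large. By (\ref{4.1}), $s_j(t)\in B(a,j,\gam)$ for
$t\in\Theta_{a,\gam}$. Suppose that $B(a,j,\gam)$ meets $B(a',j',\gam')$. By
(\ref{4.2}), $j$ and $j'$ are in one class. Since $\chi_j$ is monotone,
$\al_j\gam y=\al_{j'}\gam'y'$ for some $y,y'$ with $Ty\in[aL,(a+1)L)$ and
$Ty'\in[a'L,(a'+1)L)$. Then $y=y'$ by (\ref{4.3}). Thus $a=a'$,
$\al_j\gam=\al_{j'}\gam'$, and the two intervals coincide.

Cut $\bbR_+$ at the endpoints of all $B(a,j,\gam)$. By the above each
$B(a,j,\gam)$ is a block, and different tiles use different blocks. The number
of blocks is at most $C_0T/L+1$ with $C_0$ independent of $L$ and $T$. The
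tiles are disjoint, and their union $\Theta$ misses a part of $(0,T]$ of
measure at most $\del T/2+C_0(T/L+L)$. Fix $L>4C_0/\del$. Then for large $T$
the number of blocks and the measure of $\Theta$ are as required. The measure
of each tile is bounded by a constant $L'$.

\subsection{Existence of the limit}

We have $\hat S_T(W)=\sum_aZ_a$, where the integrals $Z_a$ over the tiles are
independent and $|Z_a|\le L'\sup|W|$. If $a$ comes from $Y_i$ then $Z_a$ is
distributed as
\[
Z_{a,i}=\sum_{\gam\in\Psi_i}\int_{\Theta_{a,\gam}}
W\big(X_{1,\gam}(s_1(t)),\dots,X_{\ell,\gam}(s_\ell(t))\big)dt.
\]
Here the $X_{j,\gam}$ are stationary copies of $X$. We have
$X_{j,\gam}=X_{j',\gam'}$ when $j,j'$ are in one class and
$\al_j\gam=\al_{j'}\gam'$, and distinct copies are independent. The variable
$Z_{a,i}$ does not involve $T$. We claim that the sequence
$\ln Ee^{Z_{a,i}}$, $a=1,2,\dots$, has a Ces\`aro limit $\phi_i(W)$. This will
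give (i) with
\begin{equation}\label{4.4}
\La_\del(W)=\frac1L\sum_i|Y_i|\,\phi_i(W).
\end{equation}

By (\ref{2.1}), $\beta(g)=\int\|P(g,x,\cdot)-\mu\|d\mu(x)$ decreases to $0$.
Take $l$ moments of time and split them into clusters at all gaps longer than
$g$. By the Markov property the joint distribution of a stationary copy at
these moments is within $l\beta(g)$ of the product of the distributions for the
clusters. This product is determined by the list of those differences of the
moments which lie in $[-g,g]$.

In continuous time substitute $t=\gam aL+u$ in the integral over
$\Theta_{a,\gam}$, so that the range of $u$ does not depend on $a$. For fixed
$u,u'$ and $X_{j,\gam}=X_{j',\gam'}$ consider the difference
\[
q_j(\gam aL+u)-q_{j'}(\gam'aL+u').
\]
Either it is a polynomial in $a$, or $j=j'$, $\gam=\gam'$ and $q_j$ is fast. In
both cases it is eventually constant or tends to $\pm\infty$. Write
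$EZ_{a,i}^m$ as an $m$-fold integral of an expectation. By the previous
paragraph the integrand converges as $a\to\infty$. So all moments of the
uniformly bounded variables $Z_{a,i}$ converge, and the claim follows.

In discrete time we use generalized polynomials, i.e. functions built from real
polynomials by addition, multiplication and taking the integral part. Bergelson
and Leibman \cite{BL} proved that every bounded generalized polynomial on
$\bbZ$ has a Ces\`aro limit. If $w$ is a generalized polynomial then so is the
indicator of $\{w=0\}$, since it equals $[1-\{w\}][1-\{\sqrt2w\}]$, where
$\{w\}=w-[w]$. Hence every finite Boolean combination of level sets of
generalized polynomials has a density.

The first integer $t_\gam(a)$ in $\Theta_{a,\gam}$ and the number of integers
in $\Theta_{a,\gam}$ are generalized polynomials in $a$. Fix $g$. The
\emph{pattern} of $a$ consists of these numbers of integers and of the list of
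those differences
\[
s_j(t_\gam(a)+u)-s_{j'}(t_{\gam'}(a)+u'),\qquad
u,u'\in\bbZ\cap[0,L'],\quad X_{j,\gam}=X_{j',\gam'},
\]
which lie in $[-g,g]$, together with their indices. There are finitely many
patterns. For large $a$ each such difference is a generalized polynomial in $a$
or, when $q_j$ is not a polynomial, it vanishes identically or tends to
$\pm\infty$. So the set of $a$ with a given pattern has a density. For two
values of $a$ with the same pattern the distributions of $Z_{a,i}$ are within
$2\ell L'\beta(g)$ of each other. Letting $g\to\infty$ we see that
$\ln Ee^{Z_{a,i}}$ is a uniform limit of sequences having Ces\`aro limits. This
proves the claim and (i).

By independence and boundedness of the tile integrals, the Hessians of the
functions $\theta\mapsto\frac1T\ln Ee^{\theta\cdot\hat S_T(G)}$ are bounded
uniformly in $\theta$ and $T$. So their limit is continuously differentiable
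and the gradients converge, which gives (ii). In particular, the limit
$\pi(A)=\lim\frac1TE\hat S_T(1_A)$ exists for every Borel $A\subset M^\ell$. By
Nikodym's convergence theorem $\pi$ is countably additive. For $0\le Z\le RL'$
we have $\ln Ee^Z\le e^{RL'}EZ$. Hence
$0\le\La_\del(R1_A)\le Re^{RL'}\pi(A)$, and (iii) follows. \qed

\section{Large deviations for Markov processes}\label{sec5}

\subsection{Proof of Theorem \ref{thm2.1}}

For any bounded $W$ and any number $a$, Chebyshev's inequality gives
\[
\limsup_{T\to\infty}\frac1T\ln P_\nu\{\zeta_T(W)>a\}\le Q_\nu(W)-a.
\]
Covering a compact set by finitely many open half-spaces we obtain (\ref{2.4})
with $I_\nu$ in the usual way.

For the lower bound take two initial distributions $\nu,\nu'$ and a measure
$\eta$ with $I_\nu(\eta)<\infty$. Let $F:M^\ell\to\bbR^d$ satisfy $|F|\le1$. We
show that for every $R>0$,
\begin{equation}\label{5.1}
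\liminf_{T\to\infty}\frac1T\ln E_{\nu'}e^{-R|S_T(F)-T\eta(F)|}\ge-I_\nu(\eta).
\end{equation}
The parameters are chosen in the following order. Fix $\ve>0$ and put
$R_1=9R(\ell+1)$ and $\la=\la(R_1,\ve)$. Choose $r$ such that
\[
\nu'(K_r)\ge1/2,\qquad\la\eta(U_r)\le\ve,\qquad8R\eta(V_r)\le\ve.
\]
Let $C\ge1$ serve in (\ref{3.5}) for $R_1,\ve,r$ and in (\ref{3.6}) for $R,r$.
Finally, take the blocks of Proposition \ref{prop4.1} with $\del$ so small that
$\del\ln C\le\ve$ and $\del R_1\le\ve$.

Set $G=(F,V_r)$, $y=\eta(G)$ and $\La(\theta)=\La_\del(\theta\cdot G)$. If
$|\theta|\le9R$ then $|\theta\cdot G|\le R_1$, and so by (\ref{2.2}) and
(\ref{3.5}),
\[
\theta\cdot y-\ve-I_\nu(\eta)\le Q_\nu(\theta\cdot G-\la U_r)
\le\La(\theta)+3\ve.
\]
Since $\La$ is finite and differentiable, the G\"artner--Ellis theorem
\cite[Theorem 2.3.6]{DZ} gives the LDP for $\frac1T\hat S_T(G)$ with the
Legendre transform $\La^*$ as the rate function. By Varadhan's lemma
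\cite[Theorem 4.3.1]{DZ} and Fenchel duality,
\begin{align*}
\lim_{T\to\infty}\frac1T\ln Ee^{-9R|\hat S_T(G)-Ty|}
&=-\inf_v\big(\La^*(v)+9R|v-y|\big)\\
&=-\sup_{|\theta|\le9R}\big(\theta\cdot y-\La(\theta)\big)
\ge-I_\nu(\eta)-4\ve.
\end{align*}
Furthermore,
\begin{align*}
R|\tilde S_T(F)-T\eta(F)|+8R\tilde S_T(V_r)
&\le9R|\tilde S_T(G)-Ty|+\ve T\\
&\le9R|\hat S_T(G)-Ty|+2\ve T.
\end{align*}
Now (\ref{3.6}), applied with $\nu'$ and $\vf(x)=-R|x-T\eta(F)|$, shows that
the left side of (\ref{5.1}) is at least $-I_\nu(\eta)-7\ve$. This proves
(\ref{5.1}).

For any $\ka>0$,
\[
P_{\nu'}\{|\zeta_T(F)-\eta(F)|<\ka\}\ge
E_{\nu'}e^{-R|S_T(F)-T\eta(F)|}-e^{-R\ka T},
\]
and we may take $R\ka>I_\nu(\eta)$. The sets $\{\eta':|\eta'(F)-\eta(F)|<\ka\}$
form a base of neighborhoods of $\eta$. So (\ref{2.3}) holds under $P_{\nu'}$
with the rate function $I_\nu$. It follows that
$Q_{\nu'}(W)\ge\eta(W)-I_\nu(\eta)$ for all $W$ and $\eta$, i.e.
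$I_{\nu'}\le I_\nu$. By symmetry $I_{\nu'}=I_\nu$. \qed

\subsection{Exponential tightness along the functions $q_j$}

A fast $q_j$ samples the process on a set of times of density zero, about which
(\ref{2.5}) says nothing directly. We deal with this by the splitting technique
(see \cite{Nu} and \cite{MT}).

\begin{lemma}\label{lem5.1}
If condition (b) of Theorem \ref{thm2.2} holds, then it also holds with
$X(s_j(t))$ in place of $X(t)$ for each $j$.
\end{lemma}

\begin{proof}
Let $a\ge f_n\downarrow0$. If $q_j$ is linear then
$\int_0^Tf_n(X(s_j(t)))dt\le C+C\int_0^{CT}f_n(X(t))dt$ for some integer $C$,
and we are done. So let $q_j$ be fast.

For $s\ge t_0$ we have $P^sf_n\le f_n^*=\inf_{r\ge0}(r\mu(f_n)+au_r)$, where
$r$ runs over integers, and $a\ge f_n^*\downarrow0$. Put $h_n=2e^{2a}f_n^*$. If
deterministic moments satisfy $\tau_{i-1}\le\tau_i'\le\tau_i-t_0$ then by
(\ref{3.2}),
\begin{equation}\label{5.2}
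E_\nu\exp\sum_{i\le N}\big(2f_n(X(\tau_i))-h_n(X(\tau_i'))\big)\le1.
\end{equation}
Note also that by the Cauchy--Schwarz inequality,
\begin{equation}\label{5.3}
Ee^{2Z-Z'}\le1\ \mbox{ and }\ Z'\ge0\quad\mbox{imply}\quad Ee^Z\le Ee^{Z'}.
\end{equation}

Fix $K=K_r$ with $\mu(K),\nu(K)>0$ and an integer $g\ge\max(g_r,2t_0)$. For any
bounded $f_n\downarrow0$,
\begin{equation}\label{5.4}
\lim_{n\to\infty}\limsup_{N\to\infty}\frac1N\ln E_\nu\exp\sum_{i=1}^Nf_n(X(ig))=0.
\end{equation}
In discrete time this is immediate from (\ref{2.5}). In continuous time take
$\tau_i=ig$ and $\tau_i'=(i-1)g+v$ in (\ref{5.2}) and average the exponent over
$v\in[0,t_0]$. Then use (\ref{5.3}), and (\ref{2.5}) for $h_n/t_0$.

Put $\mu_K=\mu(\cdot\cap K)$. By (\ref{3.1}),
$\Pi(x,\cdot)=P(g,x,\cdot)-c1_K(x)\mu_K$ is a sub-Markov kernel, which
describes the chain $X(ig)$ with killing. The decreasing limit $w$ of $\Pi^n1$
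satisfies $w=P^gw-c\mu_K(w)1_K$. Integration against $\mu$ gives $\mu_K(w)=0$.
So $w=P^gw$, whence $w$ is constant by (\ref{2.1}), and thus $w=0$.

Therefore $A_n=\{\Pi^n1>1/2\}\downarrow\emptyset$. By (\ref{5.4}) for
$4\cdot1_{A_n}$ there is $n$ such that, for large $N$, more than half of
$X(g),\dots,X(Ng)$ lie in $A_n$ with probability at most $e^{-N}$. Otherwise
there are at least $N/(2n)$ successive visits to $M\setminus A_n$ which are $n$
or more steps apart. After each of them the killed chain survives $n$ steps
with probability at most $1/2$. So by the strong Markov property the measure
$\nu_1=\nu P^g$ satisfies $\nu_1(\Pi^N1)\le e^{-N}+2^{1-N/(2n)}$ for large $N$.

Hence for small $\ka>0$ the function $\psi=\sum_{N\ge0}e^{\ka N}\Pi^N1$, with
values in $[1,\infty]$, satisfies $\nu_1(\psi)<\infty$ and
$\Pi\psi\le e^{-\ka}\psi$. Since $\nu_1\ge c\nu(K)\mu_K$, the measure
$\varpi=\sum_{i\ge0}\mu_K\Pi^i$ has $\varpi(\psi)<\infty$. Also,
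\[
P(lg,x,\cdot)=\Pi^l(x,\cdot)+c\sum_{i<l}P((l-1-i)g,x,K)\,\mu_K\Pi^i
\le\Pi^l(x,\cdot)+\varpi.
\]

Return to the given $f_n$ and $h_n$. Let $a'=\sup h_1$, $\ve>0$ and
$\phi=1+b\psi$ with $0<b\le1$. Apply the last inequality to the function
$e^{h_n}\phi-1$, which lies between $0$ and $2e^{a'}\psi$. We obtain
\begin{equation}\label{5.5}
P^{lg}(e^{h_n}\phi)\le1+\varpi(e^{h_n}-1)+be^{a'}\varpi(\psi)
+2e^{a'-\ka l}\psi\le e^\ve\phi,
\end{equation}
provided $b$ is chosen small and then $n\ge n_0$ and $l\ge l_0$.

Let $\tau_i=s_j(i+v)$, where $v\in[0,1)$ in continuous time and $v=0$ in
discrete time. Let $\tau_i'$ be the largest multiple of $g$ not exceeding
$\tau_i-t_0$. Since $q_j$ is fast, there is $i_0$ independent of $v$ such that
$\tau_i'\ge\tau_{i-1}$, $\tau'_{i-1}\ge g$ and $\tau_i'-\tau_{i-1}'\ge l_0g$
for $i\ge i_0$. By (\ref{5.2}), (\ref{5.3}) and an iteration of (\ref{5.5}),
\[
E_\nu\exp\sum_{i=i_0}^Nf_n(X(\tau_i))\le
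E_\nu\exp\sum_{i=i_0}^Nh_n(X(\tau_i'))\le e^{\ve N}\nu_1(\phi)
\quad\mbox{for }n\ge n_0.
\]
This proves the lemma in discrete time. In continuous time it remains to
average over $v$ by Jensen's inequality.
\end{proof}

\begin{remark}\label{rem5.2}
Here is a sufficient condition for (\ref{2.5}). Let $G\ge0$ satisfy
$\limsup\frac1T\ln E_\nu\exp\int_0^TG(X(t))dt<\infty$, and suppose that
$P^{t_0}f_n\to0$ uniformly on each set $\{G\le a\}$ for all bounded
$f_n\downarrow0$. Apply (\ref{3.2}) along the progressions $v+it_0$, average
over $v$ and use (\ref{5.3}). This gives
\[
E_\nu\exp\int_0^Tf_n(X(t))dt\le CE_\nu\exp\int_0^TCP^{t_0}f_n(X(t))dt
\]
with $C$ independent of $n$ and $T$. For any $\ve\in(0,1)$ and large $n$ we
have $CP^{t_0}f_n\le\ve(1+G)$, and (\ref{2.5}) follows by Jensen's inequality.

Under (\ref{1.2}) we can take $G=0$. If $P^{t_0}$ is strong Feller and $G$ has
compact level sets then the uniform convergence follows from Dini's theorem.
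For instance, for the Ornstein--Uhlenbeck process with the generator
$f''-xf'$ started at a point we can take $G(x)=x^2/4$, because
$\exp\big(G(X(T))+\int_0^T(G(X(t))-\frac12)dt\big)$ is a positive local
martingale.
\end{remark}

\subsection{Proof of Theorem \ref{thm2.2}}

Condition (a) is a particular case of (c). Suppose that (a) holds with a rate
function $I^\circ$. By the contraction principle and Varadhan's lemma the upper
limit in (\ref{2.5}) equals $\sup_\eta(\eta(f_n)-I^\circ(\eta))$. This is at
most the supremum of $\eta(f_n)$ over the compact set
$\{I^\circ\le\sup f_1\}$, which tends to $0$ by Dini's theorem. So (a) implies
(b).

Assume (b). Let $\cP^*$ be the space of finitely additive probabilities on the
Borel sets of $M^\ell$. It is compact in the topology generated by the maps
$\eta\mapsto\eta(W)$. Formula (\ref{2.2}) extends $I_\nu$ to a lower
semicontinuous function on $\cP^*$, and the covering argument used for
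(\ref{2.4}) gives the upper bound for all closed subsets of $\cP^*$. We show
that every $\eta\in\cP^*$ with $I_\nu(\eta)<\infty$ is countably additive. Then
the level sets of $I$ are compact and (\ref{2.4}) holds for all closed subsets
of $\cP(M^\ell)$, which together with (\ref{2.3}) is (c).

For any $a>0$ and $j$ we have
$a\eta(u_r(x_j))\le I_\nu(\eta)+Q_\nu(au_r(x_j))$. The last term tends to $0$
as $r\to\infty$ by Lemma \ref{lem5.1}. Since $a$ is arbitrary,
$\eta(U_r)\to0$. Now let $A_n\downarrow\emptyset$ in $M^\ell$ and $R>0$. Take
$\la=\la(R,1)$, then $r$ with $\la\eta(U_r)\le1$, and then $\del$ with
$\del\ln C\le1$ and $\del R\le1$, where $C$ is from (\ref{3.5}). By (\ref{2.2})
and (\ref{3.5}),
\[
R\eta(A_n)\le I_\nu(\eta)+1+Q_\nu(R1_{A_n}-\la U_r)
\le I_\nu(\eta)+4+\La_\del(R1_{A_n}).
\]
Proposition \ref{prop4.1}(iii) gives $\lim_n\eta(A_n)\le(I_\nu(\eta)+4)/R$. As
$R$ is arbitrary, $\eta$ is countably additive.

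By (c) and the contraction principle, $\frac1TS_T(F)$ satisfies a good LDP with
the convex rate function $J(u)=\inf\{I(\eta):\eta(F)=u\}$. Varadhan's lemma
gives (\ref{2.6}) and shows that $\theta\mapsto Q(\theta\cdot F)$ is the
Legendre transform of $J$. The stated formula for $J$ follows by duality. \qed

\subsection{Computation of $Q$ and the $k=1$ case}

Assume (\ref{2.5}). Let $|W|\le R$ and $W_r=W-8RV_r$. We claim that for any
choice of the blocks and sets in Proposition \ref{prop4.1},
\begin{equation}\label{5.6}
Q(W)=\lim_{r\to\infty}\limsup_{\del\to0}\La_\del(W_r).
\end{equation}
Indeed, (\ref{3.6}) with $F=W/R$ and $\vf(x)=Rx$ shows that for large $r$ the
upper limit in $\del$ is at most $Q(W)$. By (\ref{3.5}) it is at least
$Q(W_r-\la U_{r'})-\ve$ for every $\ve>0$ and $r'$, with $\la$ independent of
$r'$. By (\ref{2.6}), $Q$ is continuous along bounded increasing sequences.
Letting $r'\to\infty$, $\ve\to0$ and $r\to\infty$ in this order we obtain
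(\ref{5.6}).

In the setup of Theorem \ref{thm2.3} each class consists of one index. So all
$\al_j=1$, $\Phi=\{1\}$, and the tiles are the intervals $[aL+D,(a+1)L-D)$. Use
the same tiles for the family consisting of $q_1$ alone, and mark the
corresponding functionals by a circle. As $a\to\infty$, the values of the
copies $X_{j,1}$, $j\ge2$, at the times $s_j(aL+u)$ with finitely many distinct
$u$ become independent with the distribution $\mu$, in total variation. Hence
\[
\lim_{a\to\infty}Ee^{Z_{a,i}}=E_\mu\exp\int_{[D,L-D)}W^\flat(X(t))dt.
\]
In discrete time this is immediate. In continuous time it follows by comparing
moments, since in an $m$-fold integral the variables $u_1,\dots,u_m$ are
distinct almost everywhere. Thus $\La_\del(W)=\La_\del^\circ(W^\flat)$ for all
bounded $W$. Since $\mu(K_r)\to1$, the difference between $(W_r)^\flat$ and
$W^\flat-8R1_{M\setminus K_r}$ tends to $0$ uniformly. Applying (\ref{5.6}) to
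both families we obtain $Q(W)=Q^\circ(W^\flat)$, which is Theorem
\ref{thm2.3}. \qed

\section{Counterexamples}\label{sec6}

\subsection{Proof of Theorem \ref{thm2.4}}

Set $L_1=2$, $N_m=40L_m$ and $L_{m+1}=2^{N_m}$. Let $\cW_m$ be the set of words
$w\in\{-1,1\}^{L_m}$ such that $w_{2i}=w_i$ whenever $2i\le L_m$. A state is a
triple $(m,i,w)$ consisting of a level $m\ge1$, a position $1\le i\le L_m$ and
a word $w\in\cW_m$. Put
\[
\mu(m,i,w)=\frac{2^{-m}}{L_m|\cW_m|},\qquad f(m,i,w)=w_i.
\]
With probability $1/100$ the chain jumps to an independent state with the
distribution $\mu$. Otherwise it moves from $(m,i,w)$ to $(m,i+1,w)$ if
$i<L_m$, and to $(m,1,w')$ with a new uniformly chosen $w'\in\cW_m$ if $i=L_m$.
Both kinds of moves preserve $\mu$.

(i) Let $\Sigma_N$ be the sum in (i), and let $\vf$ be a concave Lipschitz
function on a closed ball containing the range of $F$. Let $\Sigma'_{N'}$ be
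the sum of the $N'$ terms starting from $n=N+p$. Then
\[
(N+N')\vf\Big(\frac{\Sigma_{N+N'}}{N+N'}\Big)\ge
N\vf\Big(\frac{\Sigma_N}N\Big)+N'\vf\Big(\frac{\Sigma'_{N'}}{N'}\Big)-C.
\]
Since $P(1,x,\cdot)\ge\mu/100$, the numbers $a_N=\ln E_\mu e^{N\vf(\Sigma_N/N)}$
satisfy $a_{N+N'}\ge a_N+a_{N'}-C'$. So $a_N/N$ converges. By Bryc's inverse of
Varadhan's lemma \cite[Theorem 4.4.10]{DZ}, existence of these limits for all
such $\vf$ implies the LDP.

(ii) Let $S_N=\sum_{n=1}^Nf(X(n))f(X(2n))$. If $N=L_m/2$, if $X(1)$ has the
level $m$ and the position $1$, and if no jump occurs up to the time $2N$, then
$S_N=N$. So $P_\mu\{S_N=N\}\ge2^{-m}L_m^{-1}0.99^{2N}$ for these $N$. An LDP
with a rate function $J$ would therefore give
\begin{equation}\label{6.1}
J(1)\le-2\ln0.99<1/40.
\end{equation}

Next, let $N=N_m$. Condition on the levels, the positions and the moments at
which new words are drawn, during the times $1,\dots,2N$. The words are then
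independent and uniform. Call two times \emph{tied} if they read the same drawn
word at positions whose ratio is a power of $2$. The values $f(X(n))$ are
constant on classes of tied times, and on different classes they are
independent symmetric signs.

Outside of an event of probability at most $4N^2/L_{m+1}=4N^22^{-N}$, every
position read at a level above $m$ exceeds $2N$. Two such positions in one word
differ by less than $2N$, and so they are not tied. Thus tied times differ by
less than $L_m=N/40$.

Let $A$ be the set of those $n\in(21N/40,N]$ which are the first in their
class. Of any two consecutive times at least one reads an odd position or is
the first time at which a new word is read. Hence $|A|\ge19N/80\ge N/5$. For
$n,n'\in A$ we have $2n'-n>N/20$, so $n$ is not tied to $2n'$. It follows that
the products $f(X(n))f(X(2n))$, $n\in A$, are conditionally independent
symmetric signs. If $S_N>0.9N$ then fewer than $N/20\le|A|/4$ of them equal
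$-1$. By Hoeffding's inequality this has probability at most $e^{-|A|/8}$, and
so
\[
P_\mu\{S_N>0.9N\}\le e^{-N/40}+4N^22^{-N}\quad\mbox{for }N=N_m.
\]
The lower bound for the open set $(0.9,\infty)$ would give $J(1)\ge1/40$, in
contradiction with (\ref{6.1}). \qed

\subsection{The role of transition densities}

The first condition in (\ref{2.1}) cannot be omitted from Theorem \ref{thm2.2}.
Let $M=\{-1,1\}^{\bbN}$ with the uniform product measure $\mu$. At each step,
with probability $1/2$ resample the whole sequence, and otherwise resample each
coordinate independently with probability $1/2$. Then
$\|P(n,x,\cdot)-\mu\|\le2^{-n}$. By Bonami's inequality \cite{Bo} the operator
of the second kind of move is a contraction from $L^2(\mu)$ to $L^4(\mu)$, and
hence so is $P^1$. Thus
$E_\mu\exp\sum_{n=1}^Nf(X(n))\le\|e^f\|_{L^4(\mu)}^N$, and (\ref{2.5}) holds
with $\nu=\mu$.

Take $B\subset\bbN$ with lower density $0$ and upper density $1$. Let
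$F(x,y)=1$ if $\frac1m\sum_{i\le m}x_iy_i$ converges to $2^{-n}$ for some
$n\in B$, and $F(x,y)=0$ otherwise. For $x=X(n)$ and $y=X(2n)$ this limit is
almost surely $0$ if a whole resampling took place between the times $n$ and
$2n$, and it is $2^{-n}$ if not. So $S_N=\sum_{n=1}^NF(X(n),X(2n))$ is almost
surely at most $|B\cap[1,N]|$, and equality holds with probability at least
$4^{-N}$. Hence $P_\mu\{S_N>N/3\}=0$ for infinitely many $N$, while
$P_\mu\{S_N\ge N/2\}\ge4^{-N}$ for infinitely many $N$. This rules out the LDP
for $S_N/N$, and so also for $\zeta_N$.

\end{document}
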